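\documentclass[12pt]{amsart}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\diag}{\mathrm{diag}}

\theoremstyle{plain} \newtheorem{Theo}{Theorem}[section]
\theoremstyle{plain} \newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{remark} \newtheorem{Rem}[Theo]{Remark}
\theoremstyle{definition} \newtheorem{Ass}[Theo]{Assumption}

\begin{document}

\title[Zeros of $p$-adic polynomials]{An elementary proof of Evans's formula for the mean number of zeros of a random $p$-adic system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Evans found the expected number of common zeros in $\bZ_p^d$ of $d$ random
polynomials with independent Haar distributed Mahler coefficients.
We give a short, self-contained proof of his theorem in its full generality.
We count the small boxes that contain a zero and rescale one box to obtain a
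random affine system. The constant
\[
\left(1+p^{-1}+\cdots+p^{-d}\right)^{-1}
\]
then appears as the proportion of lines through the origin of $\bF_p^{d+1}$
that lie outside a given hyperplane. No area, Kac--Rice or integral geometry
formula is needed, and no random determinant is evaluated.
\end{abstract}

\maketitle

\section{Introduction}

The problem of finding the mean number of real zeros of a random polynomial
goes back to work such as \cite{LO38, Kac43}; see \cite{EK95} for a geometric
account. Its $p$-adic counterpart was introduced by Evans \cite{Ev06}, who
obtained an exact answer for systems of $d$ polynomials in $d$ variables.
Other models, higher moments and zeros in field extensions have since been
treated in \cite{KL21, AL20, Sh21, BCFG21, Ca22, BKL22}. The purpose of this
note is to prove Evans's theorem by elementary means.

We first fix notation; \cite{Sc84} is a general reference. Let $p$ be a prime.
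Write $\bQ_p$ for the field of $p$-adic numbers, $|\cdot|$ for its absolute
value with $|p|=p^{-1}$, $\bZ_p=\{z:|z|\le 1\}$ for the ring of $p$-adic
integers, and $\bF_p=\bZ_p/p\bZ_p$. The elements of absolute value $1$ are
called units. Vectors carry the maximum norm. Let $\lambda_d$ be the Haar
measure on $\bQ_p^d$ with $\lambda_d(\bZ_p^d)=1$, so that
$\lambda_d(p^nA)=p^{-nd}\lambda_d(A)$ for Borel sets $A$. A random vector is
{\em uniform} on $\bZ_p^d$ (standard $\bQ_p$-Gaussian, in the language of
\cite{Ev06}) if its distribution is the restriction of $\lambda_d$ to $\bZ_p^d$.

For a multi-index $k=(k_1,\ldots,k_d)$ of non-negative integers, put
\[
\binom{t}{k}:=\prod_{j=1}^d\frac{t_j(t_j-1)\cdots(t_j-k_j+1)}{k_j!},
\qquad t=(t_1,\ldots,t_d).
\]
These polynomials form the Mahler basis. Evans's system
$F=(F_1,\ldots,F_d)$ is
\[
F(t):=\sum_k a_kZ_k\binom{t}{k},
\]
where the vectors $Z_k$ are independent and uniform on $\bZ_p^d$, and the
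$a_k\in\bQ_p$ are constants, only finitely many of them non-zero.
Let $e_1,\ldots,e_d$ be the coordinate vectors.

\begin{Ass}
\label{A:main}
The constants satisfy $a_0=1$ and $a_{e_j}\ne0$ for $1\le j\le d$.
Moreover, $|a_k|\ge|a_\ell|$ whenever $k_j\le\ell_j$ for every $j$.
\end{Ass}

\begin{Theo}[Evans \cite{Ev06}]
\label{T:main}
Under Assumption~\ref{A:main}, for every $x\in\bZ_p^d$,
\[
\bE\bigl[\#\{t\in\bZ_p^d:F(t)=x\}\bigr]
=\frac{1}{1+p^{-1}+\cdots+p^{-d}}\;
\prod_{j=1}^d\max_{h\ge1}\left|\frac{a_{he_j}}{h}\right|.
\]
\end{Theo}

Section~\ref{S:prelim} contains three short lemmas, and Section~\ref{S:main}
contains the proof. The plan is as follows. Cut $\bZ_p^d$ into small boxes and
count those that contain a solution. As the boxes shrink, this count increases
to the number of solutions, even if some solutions are degenerate or there are
infinitely many. By stationarity, it therefore suffices to find the
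{\em probability} that one small box contains a solution. We choose the sides
of the box so that, after rescaling, the linear part of $F$ is a uniform random
matrix. The product in the theorem records this choice of sides. The non-linear
part disappears in the limit, which is harmless because probabilities are
bounded. The affine problem that remains is solved by symmetry.

The closest earlier argument is the heuristic in the introduction of
\cite{Ev06}, which also uses small balls, stationarity and affine approximation.
It subdivides both the domain and the range, and its interchanges of limits are
not justified there. Evans's actual proof goes another way. He establishes a
$p$-adic co-area formula, using elementary divisors, an inverse function theorem
and the fact that critical values form a null set. He then takes the exact
distribution of a random determinant from \cite{Ev02} and sums the resulting
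series with the $q$-binomial theorem. Our proof is a rigorous version of his
heuristic, arranged so that the co-area formula, the determinant and the series
are all unnecessary.

Among later approaches, Kulkarni and Lerario \cite{KL21} recovered the case of
one variable and equal weights from their $p$-adic integral geometry formula,
which is generalized in \cite{BKL22}. Caruso \cite{Ca22} proved a Kac--Rice
formula in one variable. Shmueli \cite{Sh21}, also in one variable, counted
roots modulo $p^k$ that lift by Hensel's lemma and estimated the non-simple
roots separately. The idea that projective symmetry explains the constant is
present in \cite{KL21} and in the work of Ait El Manssour and Lerario
\cite{AL20}, who obtain the mean absolute value of a random determinant from a
count of zeros in projective space. Lemma~\ref{L:affine} is a direct form of
that idea. Finally, counting occupied cells and applying monotone convergence is
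a classical device for point processes, familiar from Korolyuk's theorem; see
Leadbetter \cite{Le68}.

\section{Preliminaries}
\label{S:prelim}

Write $GL(m,\bZ_p)$ for the group of $m\times m$ matrices over $\bZ_p$ whose
determinant is a unit. These matrices preserve the uniform distribution on
$\bZ_p^m$, as do translations by elements of $\bZ_p^m$, because both kinds of
map permute the cosets of $p^n\bZ_p^m$ for every $n\ge0$.

The first lemma is the stationarity property used in \cite{Ev06}. We need it
only for integer shifts, where it follows from Pascal's rule.

\begin{Lemma}
\label{L:shift}
Under Assumption~\ref{A:main}, for each $s\in\{0,1,2,\ldots\}^d$ the random
polynomial map $F(\cdot+s)$ has the same distribution as $F$.
\end{Lemma}

\begin{proof}
It is enough to treat $s=e_j$. Let $K:=\{k:a_k\ne0\}$, and note that
$k+e_j\in K$ implies $k\in K$. Pascal's rule says that
$\binom{t+e_j}{k}=\binom{t}{k}+\binom{t}{k-e_j}$, the last term being absent
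if $k_j=0$. Hence
\[
F(t+e_j)=\sum_{k\in K}a_kZ_k'\binom{t}{k},
\qquad
Z_k':=Z_k+\frac{a_{k+e_j}}{a_k}Z_{k+e_j}.
\]
The ratios $a_{k+e_j}/a_k$ lie in $\bZ_p$. When $K$ is listed in order of
increasing $k_j$, the map $(Z_k)_{k\in K}\mapsto(Z'_k)_{k\in K}$ is thus given by
a triangular matrix over $\bZ_p$ with ones on the diagonal. It therefore
preserves the uniform distribution.
\end{proof}

The second lemma is the theorem for the simplest affine system.

\begin{Lemma}
\label{L:affine}
Suppose that $Y$ and the columns of the $d\times d$ matrix $W$ are independent
and uniform on $\bZ_p^d$. Then $W$ is almost surely invertible over $\bQ_p$, and
\[
\bP\{Y\in W\bZ_p^d\}=\frac{p^d}{1+p+\cdots+p^d}.
\]
\end{Lemma}

\begin{proof}
Proper subspaces of $\bQ_p^d$ are null by Fubini's theorem. So almost surely no
column of $W$ is in the span of the earlier ones, and $W$ is invertible.

The kernel of the $d\times(d+1)$ matrix $M:=(Y\;W)$ is then spanned by a vector
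$v=(v_0,\ldots,v_d)$ of norm $1$, unique up to a unit factor. The reduction of
$v$ modulo $p$ spans a line $L(M)$ in $\bF_p^{d+1}$. Now $Y\in W\bZ_p^d$ if and
only if the kernel contains a vector $(1,u)$ with $u\in\bZ_p^d$. This happens if
and only if $v_0$ is a unit, that is, $L(M)$ is not contained in the hyperplane
on which the $0$-th coordinate vanishes.

Any invertible matrix $\bar g$ over $\bF_p$ of size $d+1$ lifts to some
$g\in GL(d+1,\bZ_p)$. The matrix $Mg^{-1}$ has the same distribution as $M$, and
$L(Mg^{-1})=\bar gL(M)$. Since the matrices $\bar g$ act transitively on lines,
$L(M)$ is uniformly distributed over the $1+p+\cdots+p^d$ lines through the
origin of $\bF_p^{d+1}$. Exactly $p^d$ of them lie outside the hyperplane.
\end{proof}

The last lemma is a form of Hensel's lemma.

\begin{Lemma}
\label{L:perturb}
Let $W$ be an invertible $d\times d$ matrix over $\bQ_p$, and let
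$R:\bQ_p^d\to\bQ_p^d$ be a polynomial map such that all coefficients of
$W^{-1}R$ lie in $p\bZ_p$. Then $(W+R)(\bZ_p^d)=W\bZ_p^d$.
\end{Lemma}

\begin{proof}
The map $S:=W^{-1}R$ sends $\bZ_p^d$ into itself, with Lipschitz constant at
most $p^{-1}$. For each $y\in\bZ_p^d$, the contraction $u\mapsto y-S(u)$ has a
fixed point in $\bZ_p^d$. Thus $u\mapsto u+S(u)$ maps $\bZ_p^d$ onto $\bZ_p^d$.
Now apply $W$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}
\label{S:main}

Let $N\in\{0,1,\ldots,\infty\}$ be the number of solutions of $F(t)=x$ in
$\bZ_p^d$. Since $a_{e_j}\ne0$, we can define integers $r_j$ by
\[
p^{r_j}=\max_{h\ge1}|a_{he_j}/h|.
\]
Put $r:=r_1+\cdots+r_d$ and $D:=\diag(p^{r_1},\ldots,p^{r_d})$.

\medskip\noindent
{\em Counting boxes.}
For large $n$, the box $B_n:=p^nD\bZ_p^d$ is a subgroup of $\bZ_p^d$ of index
$p^{nd+r}$. Let $N_n$ be the number of its cosets in $\bZ_p^d$ that contain a
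solution. (By compactness, containing a solution is a closed condition on the
coefficients, so $N_n$ is measurable.) The partitions into cosets are nested and
eventually separate the points of any finite set. Hence $N_n\uparrow N$. Every
coset contains a point with non-negative integer coordinates, so
Lemma~\ref{L:shift} and monotone convergence give
\begin{equation}
\label{E:boxes}
\bE[N]=\lim_{n\to\infty}p^{nd+r}\,\bP\{x\in F(B_n)\}.
\end{equation}

\medskip\noindent
{\em Rescaling.}
Note that $F(0)=Z_0$. For $n\ge0$ write
\[
G_n(u):=p^{-n}\bigl(F(p^nDu)-Z_0\bigr)=Wu+R_n(u),
\]
where $R_n$ collects the terms of degree at least $2$. The map $G_n$ involves
only the $Z_k$ with $k\ne0$, and its linear part $W$ does not depend on $n$.
The coefficients of degree $m$ in $G_n$ are $p^{n(m-1)}$ times those in $G_0$.
So, for some non-random constant $C$,
\begin{equation}
\label{E:small}
\text{all coefficients of $R_n$ have absolute value at most $Cp^{-n}$.}
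\end{equation}

On the $j$-th coordinate axis, only the terms of $F$ with $k=he_j$ survive. For
$h\ge1$ the coefficient of $t_j$ in $\binom{t_j}{h}$ is $(-1)^{h-1}/h$. The
$j$-th column of $W$ is therefore
\[
\sum_{h\ge1}(-1)^{h-1}\,\frac{p^{r_j}a_{he_j}}{h}\,Z_{he_j}.
\]
By the choice of $r_j$, the scalars in this sum lie in $\bZ_p$ and one of them
is a unit. Conditioning on the other summands shows that the column is uniform
on $\bZ_p^d$. Different columns involve different $Z_k$, so the pair $(Z_0,W)$
satisfies the hypothesis of Lemma~\ref{L:affine}.

For large $n$ we have $G_n(\bZ_p^d)\subseteq\bZ_p^d$ by \eqref{E:small}. Both
$x-Z_0$ and $Z_0$ are uniform on $\bZ_p^d$ and independent of $G_n$, so
\begin{equation}
\label{E:scale}
\begin{split}
\bP\{x\in F(B_n)\}
&=\bP\{x-Z_0\in p^nG_n(\bZ_p^d)\}\\
&=\bE\bigl[\lambda_d\bigl(p^nG_n(\bZ_p^d)\bigr)\bigr]
=p^{-nd}\,\bP\{Z_0\in G_n(\bZ_p^d)\}.
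\end{split}
\end{equation}

\medskip\noindent
{\em Passing to the limit.}
Almost surely $W$ is invertible. In that case \eqref{E:small} and
Lemma~\ref{L:perturb} show that $G_n(\bZ_p^d)=W\bZ_p^d$ for all sufficiently
large $n$. By \eqref{E:boxes}, \eqref{E:scale}, bounded convergence and
Lemma~\ref{L:affine},
\[
\begin{split}
\bE[N]
&=p^r\lim_{n\to\infty}\bP\{Z_0\in G_n(\bZ_p^d)\}\\
&=p^r\,\bP\{Z_0\in W\bZ_p^d\}
=\frac{p^r}{1+p^{-1}+\cdots+p^{-d}}.
\end{split}
\]
This is the asserted formula. \qed

\begin{Rem}
(i) Fix an integer $m\ge1$. If $a_k=1$ when $\max_jk_j\le m$ and $a_k=0$
otherwise, then every $r_j$ equals $\lfloor\log_pm\rfloor$. The expected number
of zeros is then
$p^{d\lfloor\log_pm\rfloor}(1+p^{-1}+\cdots+p^{-d})^{-1}$,
which is the example highlighted in \cite{Ev06}.

\noindent
(ii) The proof never bounds the number of solutions in a box, and it never
examines the derivative of $F$ at a solution. This is why it needs neither a
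B\'ezout bound nor a Sard-type lemma. That $N$ is almost surely finite comes out
as a consequence.

\noindent
(iii) Since $\lambda_d(W\bZ_p^d)=|\det W|$, the probability in
Lemma~\ref{L:affine} equals $\bE[|\det W|]$. The count of lines in that lemma
thus takes the place of the $q$-series summed in \cite{Ev06}.
\end{Rem}

\begin{thebibliography}{BCFG21}

\bibitem[AL20]{AL20}
R.~Ait El Manssour and A.~Lerario,
\emph{Probabilistic enumerative geometry over $p$-adic numbers: linear spaces on
complete intersections}, arXiv:2011.07558.

\bibitem[BCFG21]{BCFG21}
M.~Bhargava, J.~Cremona, T.~Fisher and S.~Gajovi\'c,
\emph{The density of polynomials of degree $n$ over $\bZ_p$ having exactly $r$
roots in $\bQ_p$}, arXiv:2101.09590.

\bibitem[BKL22]{BKL22}
P.~B\"urgisser, A.~Kulkarni and A.~Lerario,
\emph{Nonarchimedean integral geometry}, arXiv:2206.03708.

\bibitem[Ca22]{Ca22}
X.~Caruso, \emph{Where are the zeroes of a random $p$-adic polynomial?},
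Forum Math. Sigma \textbf{10} (2022); arXiv:2110.03942.

\bibitem[EK95]{EK95}
A.~Edelman and E.~Kostlan,
\emph{How many zeros of a random polynomial are real?},
Bull. Amer. Math. Soc. (N.S.) \textbf{32} (1995), 1--37.

\bibitem[Ev02]{Ev02}
S.~N. Evans,
\emph{Elementary divisors and determinants of random matrices over a local
field}, Stochastic Process. Appl. \textbf{102} (2002), 89--102.

\bibitem[Ev06]{Ev06}
S.~N. Evans,
\emph{The expected number of zeros of a random system of $p$-adic polynomials},
Electron. Commun. Probab. \textbf{11} (2006), 278--290.

\bibitem[Kac43]{Kac43}
M.~Kac, \emph{On the average number of real roots of a random algebraic
equation}, Bull. Amer. Math. Soc. \textbf{49} (1943), 314--320.

\bibitem[KL21]{KL21}
A.~Kulkarni and A.~Lerario, \emph{$p$-adic integral geometry},
SIAM J. Appl. Algebra Geom. \textbf{5} (2021), 28--59; arXiv:1908.04775.

\bibitem[Le68]{Le68}
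M.~R. Leadbetter,
\emph{On three basic results in the theory of stationary point processes},
Proc. Amer. Math. Soc. \textbf{19} (1968), 115--117.

\bibitem[LO38]{LO38}
J.~E. Littlewood and A.~C. Offord,
\emph{On the number of real roots of a random algebraic equation},
J. London Math. Soc. \textbf{13} (1938), 288--295.

\bibitem[Sc84]{Sc84}
W.~H. Schikhof, \emph{Ultrametric calculus}, Cambridge University Press, 1984.

\bibitem[Sh21]{Sh21}
R.~Shmueli,
\emph{The expected number of roots over the field of $p$-adic numbers},
arXiv:2101.03561.

\end{thebibliography}

\end{document}
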